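\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tO}{\widetilde O}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Approximating Spectral Impact with Guaranteed Relative Accuracy in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The change in the largest adjacency eigenvalue caused by a structural perturbation, called its spectral impact, measures how much a node, link, or subgraph matters for dynamics on a network. The usual fast estimates come from perturbation expansions and can be wrong by a factor that grows with the network size.
Here we show that, in \emph{any} undirected weighted network with $m$ edges, the impacts of removing each node and each edge can all be computed to relative error $\epsilon$ in total time $m/\epsilon^2$ times logarithmic factors, up to an additive error that enters the cost only logarithmically. No spectral gap is assumed.
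More generally, one preprocessing step assigns short labels to the nodes, from which the impact of any removal involving $s$ nodes is obtained in time polynomial in $s$, $1/\epsilon$, and logarithms. Perturbations that add links are handled with a small backward error.
We also give a closed formula with an explicit error bound for directed networks, and show that two natural extensions of the main result would yield nearly linear time triangle detection.
\end{abstract}

\maketitle

\section{Introduction}

Many processes on complex networks, including epidemic spreading, percolation, and the onset of synchronization, have thresholds set by the largest eigenvalue of the adjacency matrix~\cite{Newman,ROH}. It is therefore natural to rank the parts of a network by how much this eigenvalue changes when they are removed. A large network offers many candidates, and the difficulty is to evaluate all of them both quickly and reliably.

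Let $A=(a_{ij})$ be the non-negative adjacency matrix of a network with $n$ nodes and $m$ edges, and let $\lambda=\lambda|_A>0$ be its largest eigenvalue. When $A$ is irreducible, $u$ and $v$ denote its positive left and right eigenvectors. Following the dynamical importance of Restrepo, Ott, and Hunt~\cite{ROH}, Milanese, Sun, and Nishikawa~\cite{MSN} defined the {\it spectral impact} (SI) of a perturbation $B$ as
\begin{equation}
I_B=\frac{\lambda|_{A+B}-\lambda}{\lambda},
\end{equation}
and proposed the approximation
\begin{equation}\label{eq:MSN}
I_B\approx\frac{u^TBv}{\lambda u^Tv}+\frac{u^TB^2v}{\lambda^2u^Tv}.
\end{equation}
They found it accurate on several networks, gave no error bound, and left open how to predict its accuracy and how to treat degenerate eigenvalues.

Later work has largely remained perturbative. First order scores drive standard heuristics for link removal and immunization~\cite{VM,Chen}, as well as recent studies of eigenvalue sensitivity~\cite{YP,NR,Wang}. Remainder bounds are available when $\|B\|$ is below half the spectral gap (see, e.g., Ref.~\cite{Steier}), but a single edge can violate this condition in ring-like or modular networks. An accurate answer can be obtained by recomputing the eigenvalue, which takes nearly linear time~\cite{AJSS} per perturbation and hence order $m^2$ for all edges. Alternatively, one can diagonalize $A$ and solve a secular equation~\cite{Golub}. Truncating that equation leaves an error that depends on the omitted spectrum~\cite{Mitz}.

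The closest fast methods with guarantees use random projections to compute all effective resistances~\cite{SS}, stationary hitting times~\cite{ZXZ}, or Kirchhoff centralities~\cite{LZ}. These quantities are explicit functions of one matrix inverse, whereas the SI involves the resolvent at an unknown point inside the range of the spectrum. For single nodes, hitting times and an inequality of Aldous and Brown~\cite{AB} determine the SI within a factor of two. We know of no earlier method that attains arbitrary relative accuracy for all nodes or all edges in nearly linear time.

In this paper we give such a method. A {\it removal} consists of a matrix $B$ with $-a_{ij}\le b_{ij}\le0$ and a set $R$ of deleted nodes. The perturbed matrix $A'$ is the restriction of $A+B$ to the surviving nodes, and the SI is $I=(\lambda|_{A'}-\lambda)/\lambda$. The {\it size} of the removal is the number of nodes that belong to $R$ or are endpoints of links in $B$. Deleting one node thus has size one, whatever its degree. In undirected networks $B$ is symmetric.

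\begin{theorem}\label{thm:main}
Let $A\neq0$ be symmetric and non-negative, let $1\le s<n$, and let $0<\epsilon,\eta,p\le1/2$. In expected time $\tO((m+ns)s/\epsilon^2)$ one can compute a label of $\tO(s/\epsilon^2)$ numbers for each node and a shared table of $\tO(s^2/\epsilon^2)$ numbers. For a perturbation involving at most $s$ nodes, an estimate $\tilde I$ is computed from their labels and the table in time $\tO(s^3/\epsilon^2)$. With probability at least $1-p$, the following hold for all such perturbations simultaneously.

(a) For every removal of size at most $s$,
\begin{equation}\label{eq:a}
|\tilde I-I|\le\epsilon|I|+\eta .
\end{equation}

(b) For every symmetric $B$ supported on at most $s$ nodes, with entries of either sign and $\lambda|_B\le\lambda/\eta$, there is a $\gamma$ with $|\gamma-1|\le\epsilon$ such that
\begin{equation}\label{eq:b}
|\tilde I-I_{\gamma B}|\le\epsilon|I_{\gamma B}|+\eta .
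\end{equation}
\end{theorem}

Here $\tO$ hides only powers of $\log[n/(\epsilon\eta p)]$, and time counts operations on real numbers. In particular, $\eta$ can be any inverse power of $n$. The cost does not depend on the weights or the spectral gap, and $\lambda$ may be degenerate. Taking $s=2$ gives the SI of all nodes and edges of a connected network in time $\tO(m/\epsilon^2)$.

Section~II derives an error bound for a closed formula, valid also for directed networks. Section~III compares the estimates on exactly solvable examples. Section~IV proves Theorem~\ref{thm:main} and examines its restrictions, and Section~V treats the graph Laplacian. Throughout, a scalar added to a matrix stands for that multiple of the identity, $\|\cdot\|$ is the Euclidean or spectral norm, and $X\preceq Y$ means that $Y-X$ is positive semidefinite.

\section{Approximating Spectral Impact using Global Information}

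\subsection{Perturbation results}

In this section $A$ is irreducible and may be directed. Conjugating by $\mathrm{diag}(\sqrt{u_i/v_i})$ changes no SI and makes the two dominant eigenvectors equal. In derivations we therefore take $u=v$ and $\|v\|=1$. In these coordinates $(A+A^T)/2$ also has dominant eigenpair $(\lambda,v)$. Let $g>0$ be the gap between its two largest eigenvalues. For undirected networks this is the usual spectral gap.

Put $M=\lambda-A$. For a removal, $|a_{ij}+2b_{ij}|\le a_{ij}$, so every real vector $x$ satisfies
\[
x^T(A+2B)x\le\sum_{i,j}a_{ij}|x_i||x_j|\le\lambda\|x\|^2 .
\]
Equivalently,
\begin{equation}\label{eq:half}
x^T(M-B)x\ \ge\ \tfrac12\,x^TMx .
\end{equation}
Thus no removal, however large, reduces the quadratic form of $M$ by more than half. For symmetric $A$ this does not require irreducibility.

For a nontrivial removal let $\delta=\lambda-\lambda|_{A'}=-\lambda I>0$, and define
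\begin{equation}\label{eq:d0}
\delta_0=\frac{u^Tv}{u^T(\lambda-A')^{-1}v},
\end{equation}
where the vectors in the denominator are restricted to the surviving nodes.

\begin{theorem}\label{thm:closed}
Let $\kappa=2\delta/g$, or $\kappa=\delta/g$ if $B=0$. If $\kappa<1$, then
\begin{equation}\label{eq:closed}
1-\kappa\le\frac{\delta}{\delta_0}\le\frac1{1-\kappa}.
\end{equation}
For undirected networks, $1-\kappa\le\delta/\delta_0\le1$ for every $\kappa$.
\end{theorem}

The undirected case with $B=0$ is the inequality of Aldous and Brown~\cite{AB}, applied to the Markov chain with transition probabilities $a_{ij}v_j/(\lambda v_i)$.

{\it Proof.} Let $M'=\lambda-A'$, pad vectors with zeros on $R$, and let $x_\perp$ denote the part of $x$ orthogonal to $v$. Since $x^TMx\ge g\|x_\perp\|^2$, Eq.~\eqref{eq:half} gives
\[
\|x_\perp\|^2\le(\kappa/\delta)\,x^TM'x .
\]
Choose $x\ge0$ with $M'x=\delta x$ and $v^Tx=1$. Put $\ell^T=v^TM'^{-1}$ and $r=\delta\,\ell^Tv=\delta/\delta_0$. The preceding inequality yields $\|x_\perp\|^2\le\kappa(1+\|x_\perp\|^2)$ and $\|\ell_\perp\|^2\le\kappa r/\delta^2$. Moreover,
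\[
1=\ell^TM'x=\delta\,\ell^Tx=r+\delta\,\ell_\perp^Tx_\perp .
\]
By Cauchy--Schwarz, $(1-r)^2\le\kappa^2r/(1-\kappa)$. The roots of this quadratic in $r$ are $1-\kappa$ and $1/(1-\kappa)$, which proves Eq.~\eqref{eq:closed}. In the symmetric case $\|M'^{-1}\|=1/\delta$ gives $r\le1$, and the lower bound is trivial for $\kappa\ge1$. \eop

The relevant measure of smallness is therefore $\delta/g$, which can be tiny even when $\|B\|/g$ is large. It can be checked without knowing $\delta$: {\it if $\delta_0<g/8$, then $\kappa\le4\delta_0/g<1/2$.} To see this, replace each deleted node by the removal of all its links, which preserves $\delta$ and does not increase $\delta_0$. Then scale the removal by $\gamma\in(0,1]$. The drop $\delta(\gamma)$ grows continuously from zero, while $\delta_0(\gamma)\le\delta_0$ by the Neumann series for the inverse in Eq.~\eqref{eq:d0}. At $\delta(\gamma)=g/4$, Eq.~\eqref{eq:closed} would force $\delta_0(\gamma)\ge g/8$. Hence $\delta<g/4$, and so $\delta\le2\delta_0$.

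\subsection{Removing an arbitrary set of links}

Let $G$ be the group inverse of $M$, so that $GM=MG=1-vv^T$, $Gv=0$, and $v^TG=0$. For $R=\emptyset$, the vector $y=\delta_0(M-B)^{-1}v$ satisfies $v^Ty=1$ and $(M-B)y=\delta_0v$. Multiplying by $v^T$ gives $\delta_0=-v^TBy$, and multiplying by $G$ gives $(1-GB)y=v$. The matrix $1-GB$ is invertible: a null vector $x$ has $v^Tx=0$ and $x^T(M-B)x=0$, so $x=0$ by Eq.~\eqref{eq:half}. In the original coordinates,
\begin{equation}\label{eq:T}
-\frac{\delta_0}{\lambda}=\frac{u^TB(1-GB)^{-1}v}{\lambda u^Tv}.
\end{equation}
This resummation is familiar from impurity scattering~\cite{KoSl}, and it uses only the entries of $u$, $v$, and $G$ at the perturbed nodes. Equation~\eqref{eq:MSN} results from replacing $(1-GB)^{-1}$ by $1+B/\lambda$.

\subsection{Removing a single edge}

For an undirected edge $(i,j)$ of weight $a$, with $i\ne j$, Eq.~\eqref{eq:T} becomes
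\begin{equation}
\delta_0=\frac{2a(1+aG_{ij})v_iv_j-a^2(G_{jj}v_i^2+G_{ii}v_j^2)}{(1+aG_{ij})^2-a^2G_{ii}G_{jj}} .
\end{equation}
The span of the two leading eigenvectors of $A$ contains a nonzero $x$ with $x_i=0$, whose Rayleigh quotient is unaffected by the removal. Hence $\delta\le g$. Theorem~\ref{thm:closed} also gives $1/\delta_0\le1/\delta\le1/\delta_0+2/g$. In every connected undirected network, therefore,
\begin{equation}\label{eq:three}
\delta\le\min\{\delta_0,g\}\le3\delta .
\end{equation}

\subsection{Removing a node}

For $R=\{k\}$ and $B=0$, the vector $G_{kk}v/v_k^2-Ge_k/v_k$ vanishes at $k$, and $M$ maps it to $v-e_k/v_k$. It thus equals $M'^{-1}v$, and
\begin{equation}\label{eq:node}
\delta_0=\frac{u_kv_k}{G_{kk}\,u^Tv}.
\end{equation}
For undirected networks, Eq.~\eqref{eq:three} holds with $2$ in place of $3$.

\section{Applications}

For a node $k$ of degree $d_k$ in a simple graph, Eq.~\eqref{eq:MSN} reads $I\approx(-1+d_k/\lambda^2)v_k^2$. At the center of a star with at least two leaves this is zero, so the center is ranked last, although its true SI is $-1$. Here $\delta_0=2\lambda$ and $g=\lambda$, so $\min\{\delta_0,g\}$ is exact.

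On a ring, $\lambda=2$, $v_k^2=1/n$, and $G_{kk}=(n^2-1)/(12n)$. Deleting a node gives
\[
I=\cos(\pi/n)-1\simeq-\frac{\pi^2}{2n^2}.
\]
Equation~\eqref{eq:MSN} predicts $-1/(2n)$, too large in magnitude by a factor of about $n/\pi^2$. Equation~\eqref{eq:node} predicts $-6/(n^2-1)$. This has the right scaling, but its ratio to the true value tends to $12/\pi^2$, so the closed formula alone cannot give arbitrary accuracy.

Theorem~\ref{thm:main} removes this residual error. It ranks two removals correctly whenever their impacts $I$ and $I'$ differ by more than $\epsilon(|I|+|I'|)+2\eta$. With $s=3$, for instance, it evaluates any list of $f$ triangles in time $\tO((m+n+f)/\epsilon^2)$. Because the guarantee is simultaneous, the perturbations may be chosen after seeing earlier answers.

\section{Approximating SI using Local Information}

We now prove Theorem~\ref{thm:main}. The preprocessing reads the whole network, but each later evaluation uses only the shared table and the labels of the perturbed nodes. We first build an approximate test for whether a perturbed eigenvalue exceeds a threshold, and then locate the eigenvalue by bisection.

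\subsection{A threshold test from node labels}

Fix $0<\theta\le1/8$, and put $\alpha=e^\theta$ and $c=\alpha^4<2$. In this subsection $M$ is any positive definite $n\times n$ matrix. We assume access to an $n\times n'$ matrix $C$ such that $Z=CC^T$ satisfies
\begin{equation}\label{eq:C}
\alpha^{-1}M^{-1}\preceq Z\preceq\alpha M^{-1},
\end{equation}
and such that multiplying a vector by $C$ or $C^T$ takes time $\tau\ge n+n'$.

\begin{lemma}\label{lem:test}
In time $\tO((\tau+ns)s/\theta^2)$ one can compute labels of $\tO(s/\theta^2)$ numbers and a table of $\tO(s^2/\theta^2)$ numbers. They define a test, costing $\tO(s^3/\theta^2)$, with the following property. With probability $1-O(p)$, for all symmetric $B$ supported on at most $s$ nodes and all $t\ge0$,
\begin{align}
t\le\lmin(c^{-1}M-B)\ &\Rightarrow\ (B,t)\text{ passes},\label{eq:t1}\\
(B,t)\text{ passes}\ &\Rightarrow\ t\le\lmin(cM-B).\label{eq:t2}
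\end{align}
No $t>\|M\|$ passes.
\end{lemma}

{\it Proof. Step 1: Removing the slow modes.} Let $z_1\ge\dots\ge z_n>0$ be the eigenvalues of $Z$. We use randomized subspace iteration~\cite{HMT}. Draw an $n\times s$ standard Gaussian matrix $\Omega$, let the columns of $V$ be an orthonormal basis of the range of $Z^q\Omega$, and put $\Pi=1-VV^T$ and $\zeta=\|\Pi Z\Pi\|$. We claim that, for a suitable $q=O(\theta^{-1}\log(n/p))$,
\begin{equation}\label{eq:zeta}
z_{s+1}\le\zeta\le\alpha z_{s+1}
\end{equation}
with probability at least $1-2p$.

The left inequality is the min-max principle. For the right one, take a unit vector $x$ with $V^Tx=0$ and put $y=Z^qx$, so that $\Omega^Ty=0$. In the eigenbasis of $Z$, split $y$ and $\Omega$ into their first $s$ rows $y_1,\Omega_1$ and their remaining rows $y_2,\Omega_2$. Then $\|y_2\|\le z_{s+1}^q$ and $\|y_1\|\le\|\Omega_1^{-1}\|\|\Omega_2\|\|y_2\|$. Jensen's inequality gives
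\[
(x^TZx)^q\le\|y\|\le(1+\|\Omega_1^{-1}\|\|\Omega_2\|)\,z_{s+1}^q .
\]
The distance of each row of $\Omega_1$ from the span of the others is the modulus of a standard normal variable. Hence $\|\Omega_1^{-1}\|\le s^{3/2}/p$ except with probability $p$. By Markov's inequality, $\|\Omega_2\|^2\le ns/p$ except with probability $p$. Taking $q$th roots proves the claim.

We also need an estimate of $\zeta$. For $X\succeq0$ and a Gaussian vector $\xi$, the power method estimate $(\|X^q\xi\|/\|\xi\|)^{1/q}$ lies between $\|X\|(|\xi_1|/\|\xi\|)^{1/q}$ and $\|X\|$, where $\xi_1$ is the component along a top eigenvector. With $q$ of the same order as above, we obtain $\hat\zeta$ with $\zeta/\alpha<\hat\zeta\le\zeta$, except with probability $O(p)$. Set $t_{\max}=1/(\alpha^2\hat\zeta)$. Then
\begin{equation}\label{eq:tmax}
\frac1{\alpha^3z_{s+1}}\le t_{\max}<\frac1{\alpha\zeta}\le\|M\| .
\end{equation}

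{\it Step 2: The labels.} Let $K=C^T\Pi C$, so that $K\succeq0$ and $\|K\|=\zeta$. Define
\[
T_{2i}=K^iC^T,\qquad T_{2i+1}=\Pi CK^iC^T .
\]
Then $T_j^TT_j=CK^jC^T$ for every $j$. Let $J$ be the least integer with $\alpha^{-J-1}\le1-1/\alpha$, so that $J=O(\theta^{-1}\log(1/\theta))$.

We compress $T_0,\dots,T_J$ by random projections, as Ref.~\cite{SS} does for a single matrix. The $j$th term will tolerate a distortion $\alpha^{j+1}$, so later terms need fewer samples, much as in multilevel Monte Carlo~\cite{Giles}. For $0\le j\le J$ put
\[
\beta_j=\tfrac14\min\{1,(j+1)\theta\},\qquad k_j=\lceil k_*/\beta_j^2\rceil,
\]
where $\sqrt{k_*}=\sqrt{2s}+\sqrt{2\ln[2(J+1)n^s/p]}$. Since $k_*=\tO(s)$ and $\sum_j(j+1)^{-2}$ converges,
\begin{equation}\label{eq:sumk}
\sum_{j=0}^Jk_j=O\big(k_*(\theta^{-2}+J)\big)=\tO(s/\theta^2).
\end{equation}

Draw two standard Gaussian matrices with $k_0$ rows, one with $n'$ columns for even $j$ and one with $n$ columns for odd $j$. Let $Q_j$ consist of the first $k_j$ rows of the appropriate one, and put
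\[
Y_j=Q_jT_j/\sqrt{k_j}.
\]
The label of node $k$ consists of the $k$th columns of $Y_0,\dots,Y_J$. The table holds $t_{\max}$ and the products $Y_jV$.

The $k_j$ are non-increasing, so each row of $Y_{j+2}$ is obtained from the work done for the same row of $Y_j$ by a constant number of further multiplications by $C$, $C^T$, and $\Pi$. Each row costs $O(\tau+ns)$, and Eq.~\eqref{eq:sumk} gives the stated time and sizes.

For a set $S$ of $s$ nodes, let $U$ be the $n\times2s$ matrix whose columns are the vectors $e_k$, $k\in S$, followed by those of $V$. The singular values of a $k\times r$ standard Gaussian matrix, $k\ge r$, all lie within $\sqrt r+w$ of $\sqrt k$, except with probability $2e^{-w^2/2}$~\cite{DS}. Apply this to $Q_j$ restricted to the range of $T_jU$, and take a union bound over all $j$ and $S$. Squared lengths in that range are then distorted by factors between $(1-\beta_j)^2\ge\alpha^{-j-1}$ and $(1+\beta_j)^2\le\alpha^{j+1}$. Thus, except with probability $p$,
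\begin{equation}\label{eq:JL}
\alpha^{-j-1}\Gamma_j\preceq(Y_jU)^T(Y_jU)\preceq\alpha^{j+1}\Gamma_j
\end{equation}
for all $j$ and $S$, where $\Gamma_j=U^TCK^jC^TU$.

{\it Step 3: The test.} Call a symmetric matrix $D$ {\it admissible} for $\Gamma\succeq0$ if $\Gamma^{1/2}D\Gamma^{1/2}\preceq1$. We use two facts.

(i) For $N\succ0$, we have $N\succeq UDU^T$ exactly when $D$ is admissible for $\Gamma=U^TN^{-1}U$. Indeed, $N^{-1/2}UDU^TN^{-1/2}$ and $\Gamma^{1/2}D\Gamma^{1/2}$ have the same nonzero eigenvalues.

(ii) If $D$ is admissible for $\Gamma'$ and $0\preceq\Gamma\preceq\Gamma'$, then $D$ is admissible for $\Gamma$. Indeed, $\Gamma^{1/2}=\Gamma'^{1/2}X$ for some $X$ with $\|X\|\le1$.

Let $S$ contain the support of $B$, let $B_S$ be the corresponding $s\times s$ block, and form the $2s\times2s$ matrices
\begin{equation}\label{eq:test}
D_t=\begin{pmatrix}B_S&0\\0&t\end{pmatrix},\quad
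\tilde\Gamma(t)=\sum_{j=0}^Jt^j(Y_jU)^T(Y_jU).
\end{equation}
The pair $(B,t)$ {\it passes} if $t\le t_{\max}$ and $D_t$ is admissible for $\tilde\Gamma(t)$. This uses only the labels of $S$ and the table, and costs $\tO(s^3/\theta^2)$.

{\it Step 4: Correctness.} For $a>t\zeta$, the matrix $N_a=aZ^{-1}-t\Pi$ is positive definite, and the Neumann series gives $N_a^{-1}=C(a-tK)^{-1}C^T$. Also $UD_tU^T=B+tVV^T$, so
\[
N_a-UD_tU^T=aZ^{-1}-B-t .
\]
By (i), $aZ^{-1}-B\succeq t$ exactly when $D_t$ is admissible for
\[
\Gamma^{(a)}=U^TC(a-tK)^{-1}C^TU .
\]
For $0\le x<1/\alpha$, the choice of $J$ gives
\begin{align*}
\sum_{j=0}^J\alpha^{-j-1}x^j&\ge\frac{1-\alpha^{-J-1}}{\alpha-x}\ge\frac1{\alpha^2-x},\\
\sum_{j=0}^J\alpha^{j+1}x^j&\le\frac1{\alpha^{-1}-x}.
\end{align*}
For $t\le t_{\max}$ these apply to every eigenvalue of $tK$. With Eq.~\eqref{eq:JL} they give
\begin{equation}\label{eq:sand}
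\Gamma^{(\alpha^2)}\preceq\tilde\Gamma(t)\preceq\Gamma^{(1/\alpha)} .
\end{equation}

If $(B,t)$ passes, then (ii) and Eq.~\eqref{eq:sand} imply $\alpha^2Z^{-1}-B\succeq t$. Since $Z^{-1}\preceq\alpha M$, this proves Eq.~\eqref{eq:t2}.

Conversely, suppose $\alpha^{-4}M-B\succeq t$. Then $\alpha^{-3}Z^{-1}-B\succeq t$. The span of the top $s+1$ eigenvectors of $Z$ contains a unit vector vanishing on $S$. Evaluating the last inequality on it gives $t\le1/(\alpha^3z_{s+1})\le t_{\max}$. Furthermore $\alpha^{-1}Z^{-1}-B\succeq t$, so $D_t$ is admissible for $\Gamma^{(1/\alpha)}$, and hence for $\tilde\Gamma(t)$. This proves Eq.~\eqref{eq:t1}. \eop

\subsection{Shifted adjacency matrices}

We apply Lemma~\ref{lem:test} to matrices $\nu-A$ with $\nu>\lambda$. They need not be diagonally dominant, but they become so after a diagonal scaling. The scalings can be found by lowering $\nu$ gradually, an idea taken from Ref.~\cite{AJSS}.

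The one external algorithm we need is that of Kyng and Sachdeva~\cite{KS}. Given the Laplacian $L$ of a connected graph and $b>1$, it produces in expected time $O(b^2m\log^3n)$ a triangular factorization, of the same expected size, of a matrix $\tilde L$. With probability at least $1-2n^{-b}$, this matrix satisfies $L/2\preceq\tilde L\preceq3L/2$.

\begin{lemma}\label{lem:shift}
Let $0<\rho\le1/2$. In expected time $\tO(m+n)$, with logarithms of $1/\rho$ and $1/\theta$ also hidden, one can find with probability $1-p$ shifts $\nu_0>\dots>\nu_{i_*}>\lambda$, where $i_*=O(\log(n/\rho))$, whose distances $\sigma_i=\nu_i-\lambda$ satisfy
\[
\sigma_0\ge\frac{2\lambda}\rho,\qquad\frac{\sigma_i}2\le\sigma_{i+1}\le\frac{3\sigma_i}4,\qquad\sigma_{i_*}\le\rho\lambda .
\]
For each $M_i=\nu_i-A$ one also obtains a matrix $C$ satisfying Eq.~\eqref{eq:C} with $\tau=\tO(m+n)$.
\end{lemma}

{\it Proof.} Let $d$ be the largest row sum of $A$, so that $\lambda\le d\le\sqrt n\,\lambda$. For the current matrix $M=\nu-A$, we maintain a vector $w$ such that $w$ and $Mw$ are entrywise positive. Initially $\nu=3d/\rho$ and $w=\mathbf 1$, the vector of ones. The identity
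\[
x^TMx=\sum_{i<j}a_{ij}w_iw_j\Big(\frac{x_i}{w_i}-\frac{x_j}{w_j}\Big)^2+\sum_i\frac{(Mw)_i}{w_i}x_i^2
\]
writes $M=F^TF$, where $F$ has $O(m+n)$ nonzero entries. It also shows that $\mathrm{diag}(w)M\mathrm{diag}(w)$ is the Laplacian of a connected graph on $n+1$ nodes with one row and column deleted.

Apply Ref.~\cite{KS} to that Laplacian. A system with the deleted row and column is solved by appending to its right side the entry that makes the sum zero, solving in $\tilde L$, and subtracting the value at the extra node. Undoing the scaling gives a symmetric operator $Z_0$, applicable in time $\tO(m+n)$, with $\frac23M^{-1}\preceq Z_0\preceq2M^{-1}$. The Richardson operator
\[
Z_r=\sum_{k<r}\big(1-\tfrac34Z_0M\big)^k\,\tfrac34Z_0
\]
is symmetric, and the eigenvalues of $Z_rM$ lie within $2^{-r}$ of one. Hence $C=Z_rF^T$, for which $CC^T=Z_rMZ_r$, satisfies Eq.~\eqref{eq:C} with $r=O(\log(1/\theta))$.

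The power method applied to $CC^T$ gives $\hat\sigma\in[\sigma/2,\sigma]$, where $\sigma=\nu-\lambda$. If $\hat\sigma\le\rho d/(2\sqrt n)$, then $\sigma\le\rho\lambda$ and we stop. Otherwise we lower $\nu$ by $\hat\sigma/2$. The new matrix $M_+$ satisfies $M/2\preceq M_+\preceq M$, and its condition number is polynomial in $n/\rho$. Richardson iteration with $\frac34Z_0$ therefore yields, in $O(\log(n/\rho))$ steps, a vector $w_+$ with $\|M_+w_+-\mathbf 1\|<1$. Then $M_+w_+$ is positive. So is $w_+$, because $M_+^{-1}$ is non-negative with positive diagonal.

Each stage multiplies $\sigma$ by a factor in $[1/2,3/4]$, which bounds the number of stages. We cut off all loops at their stated lengths and divide the failure probability among the stages. \eop

\subsection{Adding or removing an arbitrary subgraph}

{\it Proof of Theorem~\ref{thm:main}(b).} Set $\theta=\epsilon/40$ and $\rho=\min\{\epsilon,\eta\}/40$. Apply Lemma~\ref{lem:shift}, and then Lemma~\ref{lem:test} to each $M_i$, reducing their failure probabilities so that the total is $p$. This gives the stated preprocessing time and sizes.

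Write $h(\gamma)=\lambda I_{\gamma B}$. At level $i$, Eqs.~\eqref{eq:t1} and \eqref{eq:t2} say that
\begin{equation}\label{eq:pf}
\begin{aligned}
t\text{ passes}&\ \Rightarrow\ h(1/c)\le\sigma_i-t/c,\\
t\text{ fails}&\ \Rightarrow\ h(c)>\sigma_i-ct .
\end{aligned}
\end{equation}
Since $h(c)\le c\,\lambda|_B\le\sigma_0$, the value $t=0$ passes at level $0$. Let $i$ be the last level at which it passes.

At this level, search the interval $[0,\nu_i-\nu_{i+1}]$ if $i<i_*$, and $[0,2\nu_0]$ if $i=i_*$. If the upper end passes, which is possible only for $i<i_*$, take it as $t_*$. Otherwise bisect, keeping a passing lower end and a failing upper end, until they are within $\rho\nu_{i_*}/2\le\rho\lambda$, and let $t_*$ be the lower end. No monotonicity of the test is needed, and $O(\log(n/\rho))$ tests are used. The estimate is
\begin{equation}\label{eq:est}
\tilde I=\frac{\nu_i-t_*}{\nu_{i_*}}-1 .
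\end{equation}

In both cases Eq.~\eqref{eq:pf} gives
\[
h(1/c)\le\sigma_i-t_*/c,\qquad h(c)\ge\sigma_i-c(t_*+\rho\lambda).
\]
When $t_*$ is the upper end, the second inequality follows from the failure of $t=0$ at level $i+1$.

Put $y=\sigma_i-t_*$. If $i<i_*$, then $t_*\le\sigma_i-\sigma_{i+1}\le\sigma_{i+1}\le y$. If $i=i_*$, then $t_*\le|y|+\rho\lambda$. It follows that $h(1/c)\le y+\Delta$ and $h(c)\ge y-\Delta$, where
\[
\Delta=(c-1)|y|+3\rho\lambda .
\]
By continuity of $h$, some $\gamma\in[1/c,c]$ has $|h(\gamma)-y|\le\Delta$. In particular $|y|\le(|h(\gamma)|+3\rho\lambda)/(2-c)$. Finally, $\tilde I=(y-\sigma_{i_*})/(\lambda+\sigma_{i_*})$ differs from $y/\lambda$ by at most $\rho(1+|y|/\lambda)$. Thus $|\tilde I-I_{\gamma B}|\le(c-1+\rho)|y|/\lambda+4\rho$, and our choice of $\theta$ and $\rho$ gives
\begin{equation}\label{eq:strong}
|\tilde I-I_{\gamma B}|\le\frac\epsilon4|I_{\gamma B}|+\frac\eta4,\qquad|\gamma-1|\le\frac\epsilon4 .
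\end{equation}
This implies Eq.~\eqref{eq:b}. \eop

{\it Proof of Theorem~\ref{thm:main}(a).} Represent the deleted nodes by a diagonal penalty,
\[
\bar B=B-\chi\sum_{k\in R}e_ke_k^T,\qquad\chi=\nu_{i_*}(1+4/\eta).
\]
This matrix is supported on at most $s$ nodes, and $\lambda|_{\bar B}\le\lambda$. Since $\|A+B\|\le\lambda$ and $\lambda|_{A'}\ge0$, a unit vector $x$ whose part on $R$ has norm $r$ satisfies
\[
x^T(A+\bar B)x\le\lambda|_{A'}+2\lambda r-(\chi-\lambda)r^2\le\lambda|_{A'}+\frac{\lambda^2}{\chi-\lambda}.
\]
Vectors with $r=0$ show that $\lambda|_{A+\bar B}\ge\lambda|_{A'}$. Hence $0\le I_{\bar B}-I\le\eta/4$.

Now let $M=\lambda-A$ and $\bar M=M-\bar B$. Equation~\eqref{eq:half} gives $0\preceq M\preceq2\bar M$. Therefore $M-\gamma\bar B=\gamma\bar M+(1-\gamma)M$ lies between $(1-|\gamma-1|)\bar M$ and $(1+|\gamma-1|)\bar M$. Comparing smallest eigenvalues,
\[
|I_{\gamma\bar B}-I_{\bar B}|\le|\gamma-1|\,|I_{\bar B}| .
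\]
Combining these bounds with Eq.~\eqref{eq:strong} for $\bar B$ proves Eq.~\eqref{eq:a}. \eop

\subsection{Added links and directed networks}

Part (a) excludes added links and directed networks. We show that extending it to either, with the same costs, would detect a triangle in any graph in nearly linear time, contrary to a standard conjecture~\cite{AVW}. A reduction of this kind for effective resistances appears in Ref.~\cite{DKS}.

Let $H$ be a simple graph on $N$ nodes, none isolated, with adjacency matrix $X$ and degrees $d_i$. Let $c_{ij}=(X^2)_{ij}$. Then $H$ has a triangle exactly when $c_{ij}>0$ for some edge $(i,j)$, so it suffices to decide this with one SI evaluation per edge.

{\it Adding one undirected link.} Put $\omega=1/(2N^2)$. Join two copies of the node set by the weight matrix $\omega X$, and add a separate node with a self-loop of weight one, so that $\lambda=1$. Let $B$ add a link of weight $b=1-\omega^2(d_i+d_j+1)/2$ between $i$ and $j$ in the first copy. By the Schur complement, the two copies have largest eigenvalue at most $z>0$ exactly when
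\[
\Phi(z)=z-B-\omega^2X^2/z\succeq0 .
\]
The vector $x=(e_i+e_j)/\sqrt2$ satisfies $Bx=bx$, and $\phi=x^TX^2x=(d_i+d_j)/2+c_{ij}\le2N$.

If $c_{ij}=0$, then $x^T\Phi(1)x=\omega^2/2$. The block of $\Phi(1)$ orthogonal to $x$ is at least $1/2$, and the off-diagonal block has norm at most $\omega^2N^2=\omega/2$. Hence $\Phi(1)\succeq0$ and $I_B=0$. If $c_{ij}\ge1$, then at $z=1+\omega^2/4$,
\[
x^T\Phi(z)x=\omega^2(\tfrac34-c_{ij})+\omega^2\phi\,(1-1/z)<0,
\]
so $I_B>1/(16N^4)$. Equation~\eqref{eq:a} with $\epsilon=1/2$ and $\eta=1/(64N^4)$ would distinguish these cases.

{\it Removing $O(\log N)$ directed links.} Take three copies of the node set, with links from the first to the second and from the second to the third along the edges of $H$. Feed the first copy from a root by a binary tree with all leaves at depth $\lceil\log_2N\rceil$. Collect the third copy by a reversed tree, and return to the first root by a path of $N$ links.

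All cycles pass through the root and have the same length $l>N$. Hence $\lambda^l$ equals their number, which is at most $N^3$. Deleting at most $2\lceil\log_2N\rceil$ tree links selects leaf $i$ of the first tree and leaf $j$ of the second, and leaves exactly $c_{ij}$ cycles. If $c_{ij}=0$, then $I=-1$. Otherwise $\lambda|_{A'}\ge1$, and $|I|\le\ln\lambda\le3(\ln N)/N$. Any constant-factor estimate would distinguish these cases for large $N$.

\section{Perturbation of the Graph Laplacian}

Let $L$ be the Laplacian of a connected undirected graph with largest weighted degree $d$. The matrix $A=d-L$ is non-negative, with $\lambda=d$. Theorem~\ref{thm:main}(a) therefore gives the smallest eigenvalue of $L$ grounded at any set of at most $s$ nodes, with relative error $\epsilon$ and additive error $\eta d$. This eigenvalue is the objective studied in Ref.~\cite{Wang}.

The same costs and accuracy hold for the algebraic connectivity $\mu_2'$ obtained after adding any links among $s$ nodes. Take
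\[
M=L+\frac{2d}n\mathbf 1\mathbf 1^T,\qquad C=\Big[Z_rF^T,\ \frac{\mathbf 1}{\sqrt{2dn}}\Big],
\]
where $F$ is the weighted incidence matrix and $Z_r$ is the Richardson operator for $L$ on the complement of $\mathbf 1$. Let $-B\succeq0$ be the Laplacian of the added links. Some nonzero vector orthogonal to $\mathbf 1$ is constant on the $s$ nodes, so $\mu_2'\le\|L\|\le2d$. It follows that $\lmin(M-B)=\mu_2'$.

Since $-B\succeq0$, we have $c^{-1}M-B\succeq c^{-1}(M-B)$ and $cM-B\preceq c(M-B)$. The test of Lemma~\ref{lem:test} thus passes for $t\le\mu_2'/c$ and fails for $t>c\mu_2'$, and bisection on $[0,4d]$ completes the argument. The eigenvalue may be degenerate. Here the relative error refers to $\mu_2'$ itself, not to its change.

\section{Summary and Conclusions}

We have shown that the spectral impacts of all nodes and edges of an undirected network can be computed to any fixed relative accuracy, up to an inverse polynomial additive error, in nearly linear time and without a spectral gap. The same labels evaluate arbitrary removals involving a bounded number of nodes, and general modifications up to a small rescaling of the perturbation. For directed networks, the closed formula in Eq.~\eqref{eq:d0} has relative error $O(\delta/g)$ whenever that ratio is small.

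Several questions remain. Our reduction for directed networks deletes logarithmically many links. Can all \emph{single} node removals in a directed network be evaluated in nearly linear time? Can the dependence on $s$ or $\epsilon$ be lowered, or the labels be maintained as the network evolves? Finally, the analysis assumes exact arithmetic, and no numerical experiments are reported here. The network size at which the method becomes faster than direct recomputation remains to be measured.

\end{document}
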